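# A direct proof of Schwarz's theorem on theta vectors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Schwarz proved that the Heisenberg module over a noncommutative torus has a nonzero holomorphic vector exactly when the Lagrangian defining its complex structure is positive, and that this vector is unique up to a factor. We give a short proof using only linear algebra and the product rule. It needs no change of polarization, no Fourier transform and no integration. In an independent section we prove Schwarz's dimension formula for basic modules, without the structure theory of these modules or an index theorem.

## 1. The theorem and earlier proofs

Let $L=\mathbb R^g\times\mathbb R^g$, and let $\mathcal S=\mathcal S(\mathbb R^g)$ be the Schwartz space. For $v=(a,b)$ and $v'=(a',b')$ in $L_{\mathbb C}$, put

$$\omega(v,v')=a\cdot b'-b\cdot a',\qquad \nabla_v f=a\cdot\partial f-2\pi i\,(b\cdot x)f ,$$

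where the dot product is complex bilinear. Then

$$[\nabla_v,\nabla_{v'}]=-2\pi i\,\omega(v,v').\tag{1}$$

For every nondegenerate $\theta$, this is Schwarz's $T^{2g}_\theta$-module with its connection, in the symplectic coordinates in which he defines it [S]. The action of the torus does not enter the statement below. Our signs follow his explicit formulas (10) and (15). His (8) has the opposite sign, which would interchange "positive" and "negative".

A complex subspace $\Omega\subset L_{\mathbb C}$ is *Lagrangian* if $\dim\Omega=g$ and $\omega|_\Omega=0$. It is *positive* if $\operatorname{Im}\omega(\bar v,v)>0$ for all nonzero $v\in\Omega$. The space of *holomorphic vectors*, or *theta vectors*, is

$$H_\Omega=\{f\in\mathcal S:\ \nabla_vf=0\text{ for all }v\in\Omega\}.$$

**Theorem 1 (Schwarz's main theorem).** *Let $\Omega$ be any complex Lagrangian. If $\Omega$ is positive, then $\dim H_\Omega=1$. Otherwise $H_\Omega=0$.*

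### Earlier proofs

When $\Omega$ is the graph of a matrix, the theorem is a classical computation with a Gaussian. See Mumford [M, §2], and [LST, Lemma 2.4] for the linear algebra. The proofs I know reach arbitrary Lagrangians in one of three ways.

1. **Changing polarization.** Schwarz exchanges some position and momentum coordinates so that $\Omega$ becomes a graph. This uses two facts that he does not prove: a suitable exchange always exists, and it is implemented by an automorphism of $\mathcal S$, namely a partial Fourier transform.
2. **Using the inner product.** The standard creation and annihilation argument uses adjoints and the commutation relations to show that a nonzero solution forces positivity. One then shows that a positive Lagrangian is a graph and does the Gaussian computation. The first part is recalled in Section 3, Step 1.
3. **Classifying distribution solutions.** Hörmander [H, §5] associates a Gaussian distribution with a complex Lagrangian and then determines its growth. See also [PRW, §4].

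Lagrangians that are not graphs cannot simply be ignored, even if one considers only complex structures. For $c=(1,i)$, the span of $(c,0)$ and $(0,c)$ is a Lagrangian with $\Omega\cap\bar\Omega=0$ that is a graph over neither factor.

### What is new

The contribution lies in the proofs, not the statements.

In Section 2 we keep the classical Gaussian computation and remove all the machinery listed above. A Lagrangian that is not a graph imposes an equation with no derivative in it, and that equation has no nonzero continuous solution. This one observation replaces the reduction. It is elementary, and I cannot exclude that it is folklore.

Schwarz also extends the theorem to basic modules, relying on their decomposition and on a $K$-theory computation from [KS]. Section 3 replaces both inputs by a direct count, valid for every projective module with nondegenerate constant curvature. The proof of Theorem 1 does not use Section 3.

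## 2. Proof of Theorem 1

**Case 1: $\Omega$ contains a vector $v=(0,b)$ with $b\ne0$.** Then $\omega(\bar v,v)=0$, so $\Omega$ is not positive. The equation $\nabla_vf=0$ reads $(b\cdot x)f(x)=0$. Thus $f$ vanishes outside a proper subspace of $\mathbb R^g$, and hence everywhere. So $H_\Omega=0$.

**Case 2: $\Omega$ contains no such vector.** Since $\dim\Omega=g$, we have $\Omega=\{(a,Ta):a\in\mathbb C^g\}$ for a matrix $T$, which is symmetric because $\omega|_\Omega=0$. Put $G(x)=e^{\pi i\,x\cdot Tx}$. For $v=(a,Ta)$,

$$\operatorname{Im}\omega(\bar v,v)=2\,\bar a\cdot(\operatorname{Im}T)a,\qquad \nabla_vf=G\;a\cdot\partial(f/G).$$

By the first identity, $\Omega$ is positive exactly when $\operatorname{Im}T$ is positive definite. By the second, $H_\Omega=\mathbb CG\cap\mathcal S$.

Finally, $|G(x)|=e^{-\pi x\cdot(\operatorname{Im}T)x}$. If $\operatorname{Im}T$ is positive definite, then $G\in\mathcal S$, since its derivatives are polynomial multiples of $G$. Otherwise $|G|\ge1$ on a line, so $G\notin\mathcal S$. ∎

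**Remark 1.** The same proof works with $\mathcal S$ replaced by $L^p(\mathbb R^g)$, $1\le p<\infty$, with the equations read distributionally. In Case 1, $f=0$ almost everywhere. In Case 2, a distribution with zero gradient is constant, and diagonalizing $\operatorname{Im}T$ shows that $G\in L^p$ exactly when $\operatorname{Im}T$ is positive definite. Partial Fourier transforms, by contrast, do not preserve $L^p$ for $p\ne2$.

**Remark 2.** For a direct sum of $N$ copies of $(\mathcal S,\nabla)$, apply Theorem 1 to each component. This gives $\dim H_\Omega=N$ for positive $\Omega$ and $H_\Omega=0$ otherwise, which is the first form of Schwarz's statement for basic modules. His second form identifies this dimension with the top coefficient of the $K$-theory class. We prove that next, without assuming any decomposition.

## 3. The dimension formula for general modules

Now let $L=\mathbb R^d$ with $d=2g$, and let $x,y$ denote elements of $L$. Let $A=T^d_\theta$ be the smooth noncommutative torus, with $\theta$ arbitrary. Its elements are the series $\sum_{n\in\mathbb Z^d}c_nU_n$ with rapidly decreasing coefficients, and

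$$U_nU_k=e^{\pi i\,n\cdot\theta k}U_{n+k},\qquad U_n^*=U_{-n},\qquad \tau\Big(\sum c_nU_n\Big)=c_0,\qquad \delta_xU_n=2\pi i(n\cdot x)U_n .$$

Write a finitely generated projective Hermitian right module as $E=pA^m$, where $p=p^*=p^2\in M_m(A)$. Its scalar product is $\langle\xi,\eta\rangle=\tau(\eta^*\xi)$, and its rank is $r=\tau(\operatorname{tr}p)$. Left modules are covered by replacing $\theta$ with $-\theta$.

A Hermitian connection consists of operators $\nabla_x$ on $E$, linear in $x$ and skew-symmetric for this scalar product, such that

$$\nabla_x(\xi a)=(\nabla_x\xi)a+\xi\,\delta_xa\qquad(\xi\in E,\ a\in A).$$

Extend $\nabla$ complex linearly to $L_{\mathbb C}$, and define $H_\Omega\subset E$ as before.

**Theorem 2.** *Suppose that $\nabla$ satisfies (1) for a nondegenerate real alternating form $\omega$ on $L$. For every complex Lagrangian $\Omega$,*

$$\dim H_\Omega=\begin{cases} r\,|\operatorname{Pf}\omega|&\text{if $\Omega$ is positive},\\ 0&\text{otherwise}.\end{cases}$$

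For $d=2$, explicit bases are given in [DS]. For general holomorphic bundles, the Riemann–Roch theorem of [MR] computes the Euler characteristic.

The proof below combines three known ideas: integrating the connection [CR], von Neumann's Gaussian projection [vN], and averaging a frame over a fundamental domain, as in proofs of the density theorem [RV]. We carry out each directly, and do not use the Stone–von Neumann theorem.

### Step 1. Positivity is necessary

Let $0\ne h\in H_\Omega$ and $0\ne v\in\Omega$. For every $w\in L_{\mathbb C}$,

$$\langle\nabla_wh,\nabla_{\bar v}h\rangle=-\langle[\nabla_v,\nabla_w]h,h\rangle=2\pi i\,\omega(v,w)\|h\|^2 .$$

Since $\omega$ is nondegenerate, $\nabla_{\bar v}h\neq0$. Taking $w=\bar v$ gives

$$0<\|\nabla_{\bar v}h\|^2=2\pi\operatorname{Im}\omega(\bar v,v)\,\|h\|^2.$$

So $\Omega$ is positive. We assume this from now on.

### Step 2. Parallel transport

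Extend $\nabla_x$ to $A^m$ as $\nabla_x\circ p+(1-p)\circ\delta_x\circ(1-p)$. The extension commutes with $p$. By the Leibniz rule it equals $\delta_x+C_x$, where $C_x\in M_m(A)$ is linear in $x$.

For $s\ge0$, define $\|\xi\|_s=\sum_{l,n}(1+|n|)^s|\xi_{l,n}|$, where $\xi_{l,n}$ are the Fourier coefficients of the $l$-th component of $\xi$. In each of these norms, $e^{t\delta_x}$ is a strongly continuous group of isometries and $C_x$ has norm at most $c_s|x|$ for some constant $c_s$. The Dyson series

$$W(x)=\sum_{\nu\ge0}\ \int_{\substack{t_0+\dots+t_\nu=1\\ t_i\ge0}}e^{t_0\delta_x}C_xe^{t_1\delta_x}\cdots C_xe^{t_\nu\delta_x}\,dt_1\cdots dt_\nu$$

therefore converges in each norm, is strongly continuous in $x$, and satisfies

$$\|W(x)\xi\|_s\le e^{c_s|x|}\|\xi\|_s .\tag{2}$$

So $W(x)$ preserves $A^m$. As for any bounded perturbation of a generator [EN, §III.1], $t\mapsto W(tx)$ is the group generated by $\delta_x+C_x$. It commutes with $p$, so it preserves $E$. It is unitary on $E$ because $\nabla_x$ is skew-symmetric there. From now on all operators act on $E$.

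Differentiating $W(-tx)\nabla_vW(tx)$ in $t$ and using (1) gives

$$\nabla_vW(x)=W(x)\big(\nabla_v-2\pi i\,\omega(v,x)\big).\tag{3}$$

Insert this into Duhamel's formula $\partial_vW(x)=\int_0^1W((1-t)x)\nabla_vW(tx)\,dt$. We obtain

$$\partial_vW(x)=W(x)\big(\nabla_v-\pi i\,\omega(v,x)\big)=\big(\nabla_v+\pi i\,\omega(v,x)\big)W(x).\tag{4}$$

This holds for real $v$, and hence for $v\in L_{\mathbb C}$ by linearity.

### Step 3. The projection onto $H_\Omega$

By positivity, $\Omega$ has a basis $v_j=X_j+iY_j$, with $X_j,Y_j\in L$, such that $\omega(\bar v_j,v_k)=2i\delta_{jk}$. Since also $\omega(v_j,v_k)=0$, the vectors $X_j,Y_j$ form a symplectic basis of $L$.

Define coordinates $z\in\mathbb C^g$ by $x=\sum_j\big((\operatorname{Re}z_j)X_j+(\operatorname{Im}z_j)Y_j\big)$. Writing $dz$ for Lebesgue measure on $\mathbb C^g$, we have

$$\partial_{v_j}=2\,\partial/\partial\bar z_j,\qquad i\,\omega(v_j,x)=z_j,\qquad dz=|\operatorname{Pf}\omega|\,dx .$$

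Put $\varphi(x)=e^{-\pi|z|^2/2}$ and

$$P\xi=\int\varphi(x)\,W(x)\xi\;dz .$$

By (2), the integral converges in every norm $\|\cdot\|_s$, so $P\xi\in E$. Since $\partial_{v_j}\varphi=-\pi z_j\varphi$, formula (4) gives

$$\partial_{v_j}(\varphi W)=\nabla_{v_j}\,\varphi W,\qquad \partial_{v_j}(\varphi^{-1}W)=\varphi^{-1}W\,\nabla_{v_j}.$$

Integrating the first identity gives $\nabla_{v_j}P=0$, so $PE\subset H_\Omega$.

By the second identity, $\varphi^{-1}Wh$ is an entire function of $z$ when $h\in H_\Omega$. The mean value property then gives

$$Ph=\int e^{-\pi|z|^2}\,(\varphi^{-1}Wh)\,dz=h .$$

Finally, $P$ is symmetric, because $W(x)^*=W(-x)$ and $\varphi$ is real and even. Thus $P$ is the orthogonal projection of $E$ onto $H_\Omega$.

### Step 4. Counting

Let $e_1,\dots,e_m\in E$ be the columns of $p$. For $\xi\in E$ we have $\langle\xi,e_lU_n\rangle=\xi_{l,n}$. Hence

$$\sum_{l,n}|\langle\xi,e_lU_n\rangle|^2=\|\xi\|^2,\qquad \sum_l\|e_l\|^2=r .\tag{5}$$

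Define a continuous integrable function and its Fourier transform by

$$F(x)=|\operatorname{Pf}\omega|\;\varphi(x)\sum_l\langle W(x)e_l,e_l\rangle,\qquad \hat F(k)=\int F(x)e^{2\pi i\,k\cdot x}\,dx .$$

For $k\in\mathbb R^d$, put $V_k=W(y)$, where $y$ is determined by $\omega(y,x)=k\cdot x$ for all $x$. For $n\in\mathbb Z^d$, consider the unitary operator $R\xi=V_k(\xi U_n)$. By (3) and the Leibniz rule,

$$R^{-1}\nabla_xR=\nabla_x+2\pi i\,(k+n)\cdot x .$$

Exponentiating gives $R^{-1}W(x)R=e^{2\pi i(k+n)\cdot x}W(x)$. Therefore

$$\sum_l\|PV_k(e_lU_n)\|^2=\sum_l\langle R^{-1}PRe_l,e_l\rangle=\hat F(k+n).\tag{6}$$

In particular $\hat F\ge0$. Fourier inversion at $0$ thus applies, by Gaussian regularization and monotone convergence, and gives

$$\int\hat F(k)\,dk=F(0)=r\,|\operatorname{Pf}\omega| .$$

By Gram–Schmidt, choose an orthonormal family $(h_\alpha)$ in $H_\Omega$ with dense span. Let $D\in\{0,1,\dots,\infty\}$ be its size. By (5) and (6), for every $k$,

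$$D=\sum_\alpha\|V_k^{-1}h_\alpha\|^2=\sum_{l,n}\sum_\alpha|\langle h_\alpha,V_k(e_lU_n)\rangle|^2=\sum_{l,n}\|PV_k(e_lU_n)\|^2=\sum_{n}\hat F(k+n).$$

All terms are nonnegative, so the rearrangements are valid. Integrating over $k\in[0,1]^d$ gives

$$D=\int_{\mathbb R^d}\hat F(k)\,dk=r\,|\operatorname{Pf}\omega| .$$

This is finite, so $\dim H_\Omega=D$. ∎

### Translation into $K$-theory

We use one quoted fact to express this number in Schwarz's notation. Under Elliott's identification of $K_0(A)$ with the even integral exterior algebra on $\alpha^1,\dots,\alpha^d$, the class of $E$ is

$$\mu(E)=e^{-\iota(\theta)}\operatorname{ch}(E),$$

where $\iota(\theta)$ is contraction with $\theta$. See [E], or [AS, §1] for this formulation. For curvature (1), the definition of the Chern character gives $\operatorname{ch}(E)=r\,e^{-\omega}$.

Contraction lowers degree, so $\mu(E)$ and $\operatorname{ch}(E)$ have the same top component, namely $(-1)^g\,r\operatorname{Pf}(\omega)\,\alpha^1\cdots\alpha^{2g}$. For positive $\Omega$, Theorem 2 therefore gives

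$$\mu(E)=\pm(\dim H_\Omega)\,\alpha^1\cdots\alpha^{2g}+\text{terms of lower degree}.$$

The sign is fixed by the choice of orientation. This is Schwarz's formula, and the proof has not required $E$ to be basic.
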